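# A spectral theorem for the q-Onsager algebra and the open XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all finite-dimensional irreducible modules of the $q$-Onsager algebra. On each of them we determine the joint spectrum of the transfer matrix for every boundary condition. Outside an explicit finite set of boundary conditions, the module is the regular representation of an explicit complete intersection, and every joint eigenspace is a line. At each point of that set the spectrum is degenerate. This solves Terwilliger's problem on the eigenvalues and common eigenvectors of the alternating generators. It also proves simplicity of the spectrum for the homogeneous open XXZ chain with non-diagonal boundary fields.

## 1. Introduction

We work over $\mathbb C$. Except in Theorem D, $q$ is not a root of unity. Put
$$[u]=u-u^{-1},\qquad \langle u\rangle=u+u^{-1},\qquad [X,Y]_q=qXY-q^{-1}YX.$$
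The $q$-Onsager algebra $O_q$ has generators $W_0,W_1$ and relations
$$[W_i,[W_i,[W_i,W_j]_q]_{q^{-1}}]=[q^2]^2\,[W_j,W_i]\qquad(\{i,j\}=\{0,1\}).$$

Terwilliger [Te] constructed its alternating generators $W_{-k},W_{k+1},G_{k+1},\tilde G_{k+1}$. A fixed linear combination of these four sequences is a commuting family, and the algebra it generates is called a *Bethe algebra*. These families are the conserved charges of the open XXZ chain. Baseilhac and Koizumi [BK] introduced the alternating central extension $\mathcal O_q$ in order to diagonalize them. Problem 16.6 of [Te] asks for the eigenvalues and common eigenvectors of each of the four sequences on an irreducible module.

**Previous results.**

- Zhu [Z] proved the four conjectures of [Te] on PBW bases and centralizers.
- Ito and Terwilliger [IT] classified the irreducible modules on which $W_0,W_1$ are diagonalizable. Proposition 1.7 in the arXiv version of [IT] asserts that diagonalizability is automatic. However, $W_0=\left(\begin{smallmatrix}\langle q\rangle&1\\0&\langle q\rangle\end{smallmatrix}\right)$, $W_1=W_0^{\mathsf T}$ is an irreducible counterexample; compare [H]. We do not use that proposition.
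- Cao, Yang, Shi and Wang [CYSW] found the inhomogeneous Baxter equation. Kitanine, Maillet and Niccoli [KMN, MN] proved completeness and simplicity of the spectrum for spin-$\frac12$ chains with generic inhomogeneities. Their hypotheses exclude the homogeneous chain, and simplicity does not pass to limits.
- Baseilhac and Pimenta [BP] treated Leonard pairs, the case $n=1$ below, by Bethe ansatz. Eigenvalues of the $\tilde G$-family on restricted loop modules are known from boundary $q$-characters [P, BG]. Universal fusion relations are derived in [BGL], subject to a conjecture.

**What is new.** Theorem A completes the classification of irreducible modules. Theorem B, the main result, solves the spectral problem on every irreducible module with no genericity assumption, and determines exactly when degeneracy occurs. Theorem C gives the Baxter equation and answers Terwilliger's problem. Theorem D treats the homogeneous XXZ chain, including roots of unity. It is the open-chain counterpart of the theorem of Mukhin, Tarasov and Varchenko [MTV] for the periodic XXX chain.

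The goal of identifying a module with a regular representation comes from [MTV]. Generating a basis by conserved charges is an idea of [MN].

## 2. Results

### Chains

For $c=(c_0,c_1,c_2,c_3)$, put
$$R(u)=\begin{pmatrix}[qu]&&&\\&[u]&[q]&\\&[q]&[u]&\\&&&[qu]\end{pmatrix},\qquad
K_c(u)=\begin{pmatrix}c_0u+c_1u^{-1}&-c_3[u^2]\\c_2[u^2]&c_1u+c_0u^{-1}\end{pmatrix}.$$
Fix $\epsilon_0=\langle a\rangle$, $\epsilon_1=\langle b\rangle$ and $v_1,\dots,v_d\in\mathbb C^*$. Write $\xi_i=v_i^2$ and $\epsilon=(\epsilon_0,\epsilon_1,-1,-1)$, and set
$$P(x)=\prod_i(x-\langle\xi_i\rangle),\qquad \delta(x)=x^2+\epsilon_0\epsilon_1x+\epsilon_0^2+\epsilon_1^2-4.$$
Let $M=(\mathbb C^2)^{\otimes d}$. With an auxiliary space $\mathbb C^2$ labelled $0$, Sklyanin's matrix
$$K(u)=R_{0d}(u/v_d)\cdots R_{01}(u/v_1)\,K_\epsilon(u)\,R_{01}(uv_1)\cdots R_{0d}(uv_d)$$
satisfies the reflection equation [Sk]
$$R(u/v)K_1(u)R(uv)K_2(v)=K_2(v)R(uv)K_1(u)R(u/v).$$
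Define operators $A,B,C,D$ on $M$ by
$$[q^2u^2]K(u)=\begin{pmatrix}quA-(qu)^{-1}B&C\\-D&quB-(qu)^{-1}A\end{pmatrix}.\tag{1}$$
They are polynomials in $x=\langle qu^2\rangle$. We call $M$ a *spin-$\frac12$ chain of length $d$*.

A *string* is a set $S_m(w)=\{wq^{m-1},wq^{m-3},\dots,wq^{1-m}\}$. Define the polynomial
$$\pi_m(x,\langle w\rangle)=\prod_{s\in S_m(w)}(x-\langle s\rangle),$$
with $\pi_m=1$ for $m\le0$. For $m\ge0$ it satisfies $\pi_m(x,y)=(-1)^m\pi_m(y,x)$.

Divide the sites into $n$ consecutive blocks of sizes $\ell_j\ge1$, and suppose $v_{i+1}=qv_i$ within each block. The $\xi_i$ in block $j$ then form a string $S_{\ell_j}(w_j)$. We call $w_j$ its *centre* and put $y_j=\langle w_j\rangle$. The subspace
$$V=\bigotimes_j\operatorname{Sym}^{\ell_j}\mathbb C^2\subset M$$
is called a *chain*. Section 3 shows that $A,B,C,D$ preserve $V$, and that their restrictions are divisible by $\phi(x)=\prod_j\pi_{\ell_j-1}(x,y_j)$. **On $V$, the letters $A,B,C,D$ denote the quotients by $\phi$.**

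For a matrix of the form (1), the reflection equation is equivalent to the defining relations of $\mathcal O_q$ [BS]. In the notation of [Te], the resulting action on $V$ is
$$\mathcal W^-(t)=\frac{A}{x^{n+1}},\quad \mathcal W^+(t)=\frac{B}{x^{n+1}},\quad
\mathcal G(t)=\frac{\mathcal G_0\,C}{x^{n+2}},\quad \tilde{\mathcal G}(t)=\frac{\mathcal G_0\,D}{x^{n+2}},\tag{2}$$
where $t=\langle q\rangle/x$ and $\mathcal G_0=-[q]\langle q\rangle^2$. In particular, the coefficients $W_0,W_1$ of $x^{n+1}$ in $A,B$ make $V$ an $O_q$-module.

The strings are in *general position* if, for $i\ne j$ and both signs, the sets $S_{\ell_i+1}(w_i)$ and $S_{\ell_j+1}(w_j^{\pm1})$ are disjoint or nested. Equal sets count as nested. The chain is *admissible* if, in addition, $P$ and $\delta$ are coprime.

**Theorem A.** *The finite-dimensional irreducible $O_q$-modules are exactly the admissible chains. Their isomorphism classes correspond bijectively to the triples $(\epsilon_0,\epsilon_1,P)$ with $P$ monic and coprime to $\delta$.*

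### The spectral equations

Fix $c\neq0$. The *transfer matrix* is
$$T(x)=c_0A+c_1B+c_2C+c_3D.$$
On $M$ it equals $\operatorname{tr}_0K_c(qu)K(u)$. Its coefficients commute [Sk] and generate the Bethe algebra.

Choose $\mu,\nu$ with $\mu+\nu=c_0$ and $\mu\nu=c_2c_3$. Write $x=\langle z\rangle$ and define
$$g(z)=\frac{[z/q]}{[z]}\,\bigl(\epsilon_0+\langle qbz\rangle\bigr)\Bigl(c_1+\mu qz+\frac{\nu}{qz}\Bigr)\prod_j\bigl(\langle zq^{-\ell_j}\rangle-y_j\bigr),$$
$$\kappa_m=c_2+c_3-\mu bq^{2m+1-d}-\nu b^{-1}q^{d-2m-1}.$$
Introduce unknowns $\lambda_0,\dots,\lambda_{n-1}$ and put
$$\Lambda=g(z)+g(1/z)+(x^2-\langle q\rangle^2)\lambda(x),\qquad \lambda(x)=\kappa_0x^n+\sum_{i<n}\lambda_ix^i.\tag{3}$$
The *Baxter operator* is
$$\mathcal D_\Lambda f=\frac{\Lambda(x)f(x)-g(z)f(\langle q^2z\rangle)-g(1/z)f(\langle q^{-2}z\rangle)}{x^2-\langle q\rangle^2}.$$
It preserves $\mathbb C[x]$. Indeed, $x^2-\langle q\rangle^2=[qz][z/q]$ and $\langle q^2z\rangle-x=[q][qz]$, so $\lambda f-\mathcal D_\Lambda f$ has the form $(p(z)-p(1/z))/[z]$ for a Laurent polynomial $p$. Moreover, $\mathcal D_\Lambda x^m=\kappa_mx^{m+n}+{}$lower terms.

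Let $\Theta_k(y)$ be the determinant of the map
$$f\longmapsto \mathcal D_\Lambda f\bmod\pi_k(x,y)$$
on polynomials of degree less than $k$. The *spectral equations* are
$$\Theta_k(y)\equiv0\pmod{N_k(y)},\qquad N_k(y)=\prod_j\pi_{k-\ell_j}(y,y_j),\qquad k\ge2.\tag{4}$$
Let $\mathcal R$ be the quotient of $\mathbb C[\lambda_0,\dots,\lambda_{n-1}]$ by these equations.

Call $c$ *exceptional* if it is proportional to $(\beta+\beta',\,\alpha+\alpha',\,\beta\beta',\,1)$ for some
$$\alpha\in S_d(a),\quad\alpha'\in S_d(1/a),\quad\beta\in S_d(b),\quad\beta'\in S_d(1/b),\qquad\alpha\alpha'=\beta\beta'.$$
Up to scale there are at most $\sum_{|m|<d}(d-|m|)^2=(2d^3+d)/3$ exceptional $c$.

**Theorem B.** *Let $V$ be any finite-dimensional irreducible $O_q$-module, realized as an admissible chain. Let $c\ne0$.*

1. *The algebra $\mathcal R$ is a complete intersection of $n$ equations of degrees $\ell_j+1$, and $\dim\mathcal R=\dim V$. It acts on $V$ through $\Lambda\mapsto T$. The joint eigenvalues of $T$ are exactly the solutions of (4). The dimension of each generalized eigenspace is the multiplicity of the corresponding solution.*
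2. *The following are equivalent: (i) $c$ is not exceptional; (ii) $V$ is a free $\mathcal R$-module of rank one; (iii) every joint eigenspace is a line.*

*In that case the Bethe algebra is isomorphic to $\mathcal R$ and is maximal commutative in $\operatorname{End}V$.*

The eigenvectors are given by formula (13) below.

**Theorem C.** *Let $V$ be an admissible chain. Put $F_j=\pi_{\ell_j+1}(x,y_j)$ and $F=\prod_jF_j$.*

1. *For every joint eigenvalue $\Lambda$ there is a nonzero $Q=Q_dx^d+\dots+Q_0$ with*
$$\mathcal D_\Lambda Q=\kappa_dQ_dF.\tag{5}$$
*If $\kappa_0\cdots\kappa_{d-1}\ne0$, then $Q$ has degree $d$ and is unique up to scale.*
2. *Suppose all $\ell_j$ are equal. If $\Lambda$ has the form (3), and (5) has a solution $Q$ divisible by no $F_j$, then $\Lambda$ is a joint eigenvalue.*
3. *For each of the four alternating families, $V$ is the regular representation of the algebra it generates. The joint eigenvalues of $C$, and also of $D$, listed with multiplicity, are*
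$$(x^2-\langle q\rangle^2)\prod_j(x-\langle s_j\rangle),\qquad s_j\in S_{\ell_j+1}(w_j).$$
*Those of $A$ and $B$ are the solutions of (4) for $c=(1,0,0,0)$ and $c=(0,1,0,0)$. For these, (5) has right side zero.*
4. *The alternating generating functions of $O_q$ act by the series (2) divided by $\zeta(t)$, the unique scalar series with $\zeta(0)=1$ and*
$$\zeta\Bigl(\frac{\langle q\rangle}{\langle t/q\rangle}\Bigr)\zeta\Bigl(\frac{\langle q\rangle}{\langle qt\rangle}\Bigr)=
\frac{[q^2t][q^{-2}t]\,\delta(\langle t\rangle)\prod_j(\langle tq^{\ell_j+1}\rangle-y_j)(\langle tq^{-\ell_j-1}\rangle-y_j)}{(\langle qt\rangle\langle t/q\rangle)^{n+2}}.$$

### The homogeneous XXZ chain

Let $2\Delta=\langle q\rangle$ and $\mathbf m,\mathbf m'\in\mathbb R^3$. The Hamiltonian
$$\sum_{i=1}^{d-1}\bigl(\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y+\Delta\sigma_i^z\sigma_{i+1}^z\bigr)+\mathbf m\cdot\boldsymbol\sigma_1+\mathbf m'\cdot\boldsymbol\sigma_d$$
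has as its conserved charges the coefficients of Sklyanin's transfer matrix
$$\tau(u)=\operatorname{tr}_0K^{\mathbf m'}(qu)\,R_{0d}(u)\cdots R_{01}(u)\,K^{\mathbf m}(u)\,R_{01}(u)\cdots R_{0d}(u),$$
$$K^{\mathbf m}(u)=\frac{\langle u\rangle}2+\frac{[u]}{[q]}m^z\sigma^z+\frac{[u^2]}{2[q]}(m^x\sigma^x+m^y\sigma^y).$$
Suppose the transverse parts of $\mathbf m,\mathbf m'$ have lengths $\rho>0$, $\rho'\geq0$ and relative angle $\varphi$. After diagonal conjugation and rescaling, $\tau$ becomes $T$ with all $\ell_j=v_j=1$ and
$$\epsilon_{0,1}=\mathrm i\,([q]\pm2m^z)/\rho,\qquad c_{0,1}=[q]\pm2m'^z,\qquad c_{2,3}=\mathrm i\rho'e^{\pm\mathrm i\varphi}.$$

**Theorem D.** *Let $\Delta\in\mathbb R\setminus\{\pm1\}$, with $q$ allowed to be a root of unity. Let $d\ge1$ and $\rho>0$. Suppose $c$ is not exceptional, which excludes only finitely many $\mathbf m'$. Then $\tau$ has simple joint spectrum. The $d$ quadratic equations*
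$$\Theta_2(y)\equiv0\pmod{(y-2)^d}$$
*have exactly $2^d$ distinct solutions, and these are the eigenvalues of $T$. Parts 1 and 2 of Theorem C hold.*

For example, if $|\Delta|>1$ and the transverse fields are not collinear, the spectrum is always simple, since exceptional $c$ have $c_2/c_3\in q^{2\mathbb Z}$. Simplicity refers to the whole commuting family. The Hamiltonian alone may have repeated eigenvalues.

## 3. Properties of chains

An identity between Laurent polynomials in the parameters need only be checked for generic parameters. The same holds for divisibility by a monic polynomial with such coefficients. We call this *continuity*.

For $d=0$ we have
$$A=\epsilon_0x+\langle q\rangle\epsilon_1,\qquad B=\epsilon_1x+\langle q\rangle\epsilon_0,\qquad C=D=x^2-\langle q\rangle^2.$$
Add a site with parameter $v$ to a spin-$\frac12$ chain with operators $A',B',C',D'$. Put $\xi=v^2$ and $\chi(v)=xv-\langle q\rangle/v$. Multiplying out $R(u/v)K'(u)R(uv)$ gives the following matrices in the new site:
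$$A=\begin{pmatrix}(qx-\langle\xi\rangle)A'-q^{-1}[q]B'&[q]v^{-1}C'\\-[q]vD'&(q^{-1}x-\langle\xi\rangle)A'+q[q]B'\end{pmatrix},$$
$$B=\begin{pmatrix}(q^{-1}x-\langle\xi\rangle)B'+q[q]A'&[q]vC'\\-[q]v^{-1}D'&(qx-\langle\xi\rangle)B'-q^{-1}[q]A'\end{pmatrix},$$
$$C=\begin{pmatrix}(x-\langle\xi/q\rangle)C'&0\\{}[q]\bigl(\chi(v^{-1})A'+\chi(v)B'\bigr)&(x-\langle q\xi\rangle)C'\end{pmatrix},$$
$$D=\begin{pmatrix}(x-\langle q\xi\rangle)D'&-[q]\bigl(\chi(v)A'+\chi(v^{-1})B'\bigr)\\0&(x-\langle\xi/q\rangle)D'\end{pmatrix}.$$
So $A,B$ have degree at most $d+1$, and $C,D$ are monic of degree $d+2$. The leading coefficients are
$$W_0=\begin{pmatrix}qW_0'&[q]v^{-1}\\-[q]v&q^{-1}W_0'\end{pmatrix},\qquad
W_1=\begin{pmatrix}q^{-1}W_1'&[q]v\\-[q]v^{-1}&qW_1'\end{pmatrix}.\tag{6}$$

We record six properties of $M$.

**(P1) Special values.** At $x=\pm\langle q\rangle$, the recursion gives $C=D=0$ and $A=\pm B=\langle q\rangle(\epsilon_1\pm\epsilon_0)P(\pm\langle q^2\rangle)$.

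**(P2) Symmetry.** Conjugating every site by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and exchanging $a,b$ exchanges $A$ with $B$ and $C$ with $D$.

**(P3) Unitarity.** Since $R(u)R(1/u)=\langle q^2\rangle-\langle u^2\rangle$, and $K_c(1/u)$ is the adjugate of $K_c(u)$,
$$K(u)K(1/u)=\delta(\langle u^2\rangle)\,P(\langle q^2u^2\rangle)\,P(\langle q^{-2}u^2\rangle).$$

**(P4) Intertwiners.** Let $\mathsf P$ be the flip of two factors. By the Yang–Baxter equation, $\mathsf PR(v_i/v_{i+1})$ intertwines the chains related by $v_i\leftrightarrow v_{i+1}$. By the reflection equation, $K_\epsilon(v_1)$ on site 1 intertwines those related by $v_1\mapsto1/v_1$. Changing the sign of a $v_i$ is a diagonal conjugation. Hence, for generic $v_i$, permuting or inverting the $\xi_i$ preserves the isomorphism class. By continuity of traces, it always preserves the composition factors.

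**(P5) Fusion.** Suppose $v_{i+1}=qv_i$. The kernel of $\mathsf PR(q^{-1})$ is the submodule $M_i$ of tensors symmetric in sites $i,i+1$. By (6), the $O_q$-module $M/M_i$ is the chain with these two sites deleted. At $u=1/(qv_i)$, the matrix $K(u)$ contains the factor
$$R_{0i}(q^{-1})R_{0,i+1}(1)=[q]\,\mathsf P_{0,i+1}R_{i+1,i}(q^{-1}).$$
So $A,B,C,D$ vanish on $M_i$ at $x=\langle q\xi_i\rangle$. A chain $V$ is an intersection of such $M_i$. Thus $V$ is a submodule, and the restrictions are divisible by $\phi$, first for generic centres and then by continuity.

**(P6) Eigenvectors of $W_1$.** If $W_1'\eta=\langle\beta\rangle\eta$, then $(\eta,\beta\eta/v)^{\mathsf T}$ is an eigenvector of $W_1$ with eigenvalue $\langle q\beta\rangle$. The analogue for row vectors is $(\eta,-\beta v\eta)$. Apply this with both $\beta$ and $1/\beta$. For generic $b$, it shows that $W_1$ is diagonalizable with eigenvalues $\theta_i^*=\langle bq^{d-2i}\rangle$, $0\le i\le d$, and that $\theta_0^*,\theta_d^*$ are simple. By continuity, the spectrum is always $\{\theta_i^*\}$ and $\prod_i(W_1-\theta_i^*)=0$. The vector and covector
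$$\Omega_b=\bigotimes_{i=1}^d\begin{pmatrix}1\\bq^{i-1}/v_i\end{pmatrix},\qquad \Xi_b=\bigotimes_{i=1}^d\,(1,\ -bq^{i-1}v_i)$$
have eigenvalue $\theta_0^*$. The factors of $\Omega_b$ are constant on blocks, so $\Omega_b\in V$.

## 4. The spectral equations hold

**Proposition 1.** *On every chain, $T$ has the form (3) with commuting operators $\lambda_i$, and these satisfy (4).*

*Proof.* We may assume that the centres are generic. Regard $M$ as a chain with blocks of size one. Then $T_M|_V=\phi\,T_V$. Also $g_M=\phi\,g_V$, because $S_\ell(z/q)=S_{\ell-1}(z)\cup\{zq^{-\ell}\}$. By (P1), $T_M$ agrees with $g_M(z)+g_M(1/z)$ at $z=\pm q^{-1}$. The coefficient of $x^{n+2}$ in $T_V$ is $c_2+c_3$. This proves (3).

*Step 1: the classical fusion identity.* On a generic $M$, for each $\xi=\xi_i$,
$$T(\langle\xi/q\rangle)\,T(\langle q\xi\rangle)=g(\xi/q)\,g(1/(q\xi)).\tag{7}$$
By (P4) it suffices to treat the last site, with $v=v_d$. Direct multiplication gives
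$$\operatorname{tr}_0\bigl(K_c(qv)\,\mathsf PR(v^2)\bigr)=[q^2v^2]K_c(v).$$
Since $R(1)=[q]\mathsf P$, it follows that
$$T|_{u=v}=[q][q^2\xi]\,K'(v)K_c(v),\qquad T|_{u=1/v}=[q][q^2/\xi]\,K_c(1/v)K'(1/v).$$
Here $K'$ belongs to the first $d-1$ sites and has site $d$ as its auxiliary space. Multiply these two expressions. Then (7) follows from (P3) and the factorizations
$$\delta(\langle\xi\rangle)=(\epsilon_0+\langle b\xi\rangle)(\epsilon_0+\langle\xi/b\rangle),\tag{8}$$
$$\det K_c(v)=(c_1+\mu\xi+\nu/\xi)(c_1+\mu/\xi+\nu\xi),$$
$$(\langle q^2\xi\rangle-\langle\xi\rangle)(\langle q^{-2}\xi\rangle-\langle\xi\rangle)=-[q]^2[q\xi][\xi/q].$$

*Step 2: higher spins.* Consider the tridiagonal matrix indexed by $s\in S_k(w)$ with diagonal entries $T(\langle s\rangle)$ and with $-g(s^{\pm1})$ in position $(s,q^{\pm2}s)$. Let $\Gamma_k(w)$ be its determinant.

On a generic $M$ we have $g(q\xi_i)=g(q/\xi_i)=0$. If $w\in S_{k-1}(\xi_i)$, the two rows indexed by $q^{\pm1}\xi_i$ therefore have no entries outside their $2\times2$ diagonal block. This block has determinant zero by (7). Hence the Laurent polynomial $\Gamma_k(w)\prod_{s\in S_k(w)}[s]$ is divisible by $\prod_i\prod_{r\in S_{k-1}(\xi_i)}(w-r)$. By continuity this holds on every $M$.

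Now let the $\xi_i$ form strings with generic centres, and take $k=\ell_j+1$. Then $\Gamma_k^M$ vanishes to order at least $\ell_j$ at $w_j$. On $V$,
$$\Gamma_k^M=\Gamma_k^V\prod_{s\in S_k(w)}\phi(\langle s\rangle),$$
and the product vanishes to order exactly $\ell_j-1$. Thus $\Gamma^V_{\ell_j+1}(w_j)=0$.

*Step 3: the Baxter operator.* Identify $\mathbb C[x]/(F_j)$ with the functions on $S_{\ell_j+1}(w_j)$. Since $g_V(q^{\ell_j}w_j^{\pm1})=0$, the operator $\mathcal D_\Lambda$ preserves the ideal $(F_j)$. Its matrix on the quotient is the tridiagonal matrix above, with its rows rescaled. So for $\Lambda=T$,
$$\det\bigl(\mathcal D_\Lambda\text{ on }\mathbb C[x]/(F_j)\bigr)=0.\tag{9}$$
If $y$ is a root of $\pi_{k-\ell_j}(y,y_j)$, then $F_j$ divides $\pi_k(x,y)$. The map defining $\Theta_k(y)$ then induces $\mathcal D_\Lambda$ on the quotient $\mathbb C[x]/(F_j)$. So $\Theta_k(y)$ is a multiple of (9). The roots of $N_k$ are distinct for generic centres, and (4) follows. ∎

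## 5. A complete intersection

Assume general position, and label the strings so that $\ell_1\le\dots\le\ell_n$. Put $k_j=\ell_j+1$. Let $m_j$ be the order of vanishing of $\prod_{i<j}\pi_{k_j-\ell_i}(y,y_i)$ at $y_j$. Define
$$E_j=\text{the coefficient of }(y-y_j)^{m_j}\text{ in }\Theta_{k_j}(y).$$
Since $N_{k_j}$ vanishes at $y_j$ to order greater than $m_j$, the equation $E_j=0$ is a consequence of (4).

Put $\bar\lambda(x)=\sum_{i<n}\lambda_ix^i$. The operator $\mathcal D_\Lambda$ is multiplication by $\bar\lambda$ plus an operator independent of the $\lambda_i$. Hence $\deg E_j\le k_j$. Its homogeneous part $\bar E_j$ of degree $k_j$ is the coefficient of $(y-y_j)^{m_j}$ in
$$\prod_{s\in S_{k_j}(w)}\bar\lambda(\langle s\rangle),\qquad y=\langle w\rangle.\tag{10}$$

**Lemma 2.** *The only common zero of $\bar E_1,\dots,\bar E_n$ is $\bar\lambda=0$.*

*Proof.* Let $\bar\lambda$ be a common zero. Suppose inductively that
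$$\bar\lambda=f\prod_{i<j}(x-\langle s_i\rangle),\qquad s_i\in S_{k_i}(w_i).$$
The factor $x-\langle s_i\rangle$ contributes $\pi_{k_j}(y,\langle s_i\rangle)$ to (10). Its order at $y_j$ is the number of $w$ in the set $\{w_j,w_j^{-1}\}$ with $s_i\in S_{k_j}(w)$. The order of $\pi_{k_j-\ell_i}(y,y_i)$ at $y_j$ is the number of such $w$ with $S_{k_i}(w_i)\subset S_{k_j}(w)$. These two numbers agree, by general position and $k_i\le k_j$.

The linear factors thus contribute order exactly $m_j$. So $\bar E_j=0$ forces $f(\langle s_j\rangle)=0$ for some $s_j\in S_{k_j}(w_j)$. After $n$ steps, $\bar\lambda$ has a monic divisor of degree $n$. Since $\deg\bar\lambda<n$, it is zero. ∎

Therefore the $\bar E_j$ form a regular sequence. Put $\mathcal R'=\mathbb C[\lambda_i]/(E_1,\dots,E_n)$, filtered by degree. By the standard theory of complete intersections,
$$\operatorname{gr}\mathcal R'=\mathbb C[\lambda_i]/(\bar E_1,\dots,\bar E_n).$$
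This algebra has Hilbert series $\prod_j(1+t+\dots+t^{\ell_j})$. Multiplication pairs its components of degrees $i$ and $d-i$ perfectly into the one-dimensional component of degree $d$. In particular, $\dim\mathcal R'=\dim V$. By Proposition 1, $\mathcal R'$ acts on $V$.

## 6. Cyclic vectors

The perfect pairing reduces cyclicity to the nonvanishing of one matrix element. Put
$$h_i(X)=c_3X^2-c_iX+c_2\quad(i=0,1),\qquad \omega(f)=\Xi_{1/b}\,f\,\Omega_b\quad(f\in\mathcal R').$$

**Proposition 3.** *The functional $\omega$ vanishes in degrees less than $d$, and*
$$\omega(\lambda_{n-1}^d)=q^{\binom d2}\prod_{i=1}^d[q^i]\bigl(\epsilon_0+\langle\xi_i/b\rangle\bigr)\prod_{\beta\in S_d(b)}\frac{-h_0(\beta)}{\beta}.\tag{11}$$

*Proof.* We may take $b$ generic. By (2), the relations of $\mathcal O_q$ include
$$[B,W_1]=0,\qquad[A,W_1]=[q](C-D),\qquad[C,W_1]_q=[W_1,D]_q=[q](xB-\langle q\rangle A).$$
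Consider the blocks from the $\theta$-eigenspace of $W_1$ to the $\theta'$-eigenspace, where $\theta'\ne\theta$. They satisfy $B=0$ and
$$(\theta-\theta')A=[q](C-D),\qquad(q\theta-q^{-1}\theta')C=(q\theta'-q^{-1}\theta)D=-[q^2]A.$$
This linear system in $A,C,D$ has determinant $\pm\Phi(\theta',\theta)$, where
$$\Phi(X,Y)=(X-Y)\bigl(X^2-\langle q^2\rangle XY+Y^2+[q^2]^2\bigr).$$
The roots of $\Phi(X,\langle s\rangle)$ are $\langle s\rangle$ and $\langle q^{\pm2}s\rangle$. So $A$ and $T$ are block tridiagonal. Since $\Omega_b$ and $\Xi_{1/b}$ belong to $\theta_0^*$ and $\theta_d^*$, the first assertion follows.

For $\theta=\langle q\beta\rangle$ and $\theta'=\langle\beta/q\rangle$, the system gives $C=-A/\beta$ and $D=-\beta A$. On this block, therefore,
$$T=-\beta^{-1}h_0(\beta)\,A.\tag{12}$$
Up to an additive scalar, $\lambda_{n-1}$ is the coefficient of $x^{n+1}$ in $T$. So $\omega(\lambda_{n-1}^d)$ equals the last product in (11) times $Z=\Xi_{1/b}W_0^d\Omega_b$.

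We may compute $Z$ on a generic $M$. For one site, $\Xi_{1/b}\Omega_b=0$ and $Z=[q](\epsilon_0+\langle\xi_1/b\rangle)$. If this number vanishes, the one-site vector $\eta=(1,b/v_1)^{\mathsf T}$ is a common eigenvector of $W_0,W_1$. For $d$ sites, $\eta\otimes(\mathbb C^2)^{\otimes(d-1)}$ is then a submodule that contains $\Omega_b$ and is killed by $\Xi_{1/b}$. So $Z$ vanishes at $\epsilon_0=-\langle\xi_1/b\rangle$.

By (P4) and the simplicity of $\theta_0^*,\theta_d^*$, it also vanishes at every $\epsilon_0=-\langle\xi_i/b\rangle$. Finally, $Z$ has degree at most $d$ in $\epsilon_0$. By (6), the coefficient of $\epsilon_0^d$ is
$$\Xi_{1/b}\operatorname{diag}(q^d,q^{-d})^{\otimes d}\,\Omega_b=\prod_{i=1}^d(q^d-q^{2i-2-d})=q^{\binom d2}\prod_{i=1}^d[q^i].\qquad∎$$

**Corollary 4.** *Let $V$ be admissible. If $h_0$ has no root in $S_d(b)$, then $V$ and $V^*$ are free $\mathcal R'$-modules of rank one, generated by $\Omega_b$ and $\Xi_{1/b}$. The same holds, with the corresponding product vectors, if $h_0$ has no root in $S_d(1/b)$, or $h_1$ has none in $S_d(a)$, or $h_1$ has none in $S_d(1/a)$.*

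*Proof.* By (8), the number (11) is nonzero. Let $0\ne f\in\mathcal R'$ have filtration degree $i$. Choose $f'$ of degree $d-i$ such that $ff'$ has nonzero image in $\operatorname{gr}_d\mathcal R'$. Then $\omega(ff')\ne0$, so $f\Omega_b\ne0$ and $\Xi_{1/b}f\ne0$. Now compare dimensions. For the other cases, apply $b\mapsto1/b$ and (P2) to Proposition 3. ∎

Call $b$ *normalized* if $b^2\notin\{q^{-2},q^{-4},\dots\}$. At least one of $b,1/b$ is normalized. By (P6), $\langle bq^{m+2}\rangle$ is then not an eigenvalue of $W_1$ on a chain of length $m$.

For normalized $b$, the $\theta_0^*$-eigenspace of $M$ is $\mathbb C\Omega_b$. Indeed, by (6), an eigenvector $(\eta_1,\eta_2)^{\mathsf T}$ is determined by $\eta_1$, and
$$(W_1'-\langle bq^{d+1}\rangle)(W_1'-\langle bq^{d-1}\rangle)\eta_1=0.$$
The first factor is invertible, so induction on $d$ applies.

**Corollary 5.** *An admissible chain is an irreducible $O_q$-module.*

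*Proof.* Normalize $b$ and take $c=(1,0,0,0)$. By Corollary 4, $\Omega_b$ generates $V$ and $\Xi_b$ generates $V^*$. They span the $\theta_0^*$-eigenspaces of $V$ and $V^*$.

Let $V'$ be an $\mathcal O_q$-submodule. The eigenvalue $\theta_0^*$ occurs on $V'$ or on $V/V'$. In the first case $\Omega_b\in V'$, so $V'=V$. In the second, $\Xi_b$ kills $V'$, so $V'=0$. The centre of $\mathcal O_q$ therefore acts by scalars. Together with $W_0,W_1$ it generates $\mathcal O_q$ [Te, Proposition 8.7]. ∎

## 7. Proof of Theorem A

We first extend the split decomposition of [ITT] to non-diagonalizable modules. Let $V\ne0$ be any finite-dimensional $O_q$-module. Choose sequences
$$\theta_i=\langle a_0q^{-2i}\rangle,\qquad\theta_i^*=\langle b_0q^{-2i}\rangle$$
such that $\theta_0,\theta_0^*$ are eigenvalues of $W_0,W_1$ respectively, while $\theta_{-1},\theta_{-1}^*$ are not. This is possible because the spectra are finite. Put
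$$L_i=\ker\prod_{j=0}^i(W_1-\theta_j^*),\qquad L_i'=\operatorname{im}\prod_{j=0}^{i-1}(W_0-\theta_j),\qquad U_i=L_i\cap L_i'.$$

**Lemma 6.** *We have $W_0L_i\subset L_{i+1}$ and $W_1L_i'\subset L_{i-1}'$. If $V$ is irreducible, then $V=U_0\oplus\dots\oplus U_d$ for some $d$, with all summands nonzero. Moreover, $L_i=\sum_{j\le i}U_j$, $L_i'=\sum_{j\ge i}U_j$, and*
$$(W_0-\theta_i)U_i\subset U_{i+1},\qquad(W_1-\theta_i^*)U_i\subset U_{i-1}.$$

*Proof.* The ring
$$\mathbb C[b_0^{\pm1},X,Y]\Big/\Bigl(\Phi(X,Y),\ \prod_{j=0}^i(Y-\theta_j^*)\Bigr)$$
is free over $\mathbb C[b_0^{\pm1}]$. Its generic fibre consists of the reduced points $(\theta^*_{j'},\theta_j^*)$ with $0\le j\le i$ and $|j'-j|\le1$. Hence $\prod_{j=-1}^{i+1}(X-\theta_j^*)$ is zero in this ring.

Let $X,Y$ act on $\operatorname{Hom}(L_i,V)$ by left and right multiplication by $W_1$. A defining relation of $O_q$ says that $\Phi$ kills $W_0|_{L_i}$. Since $W_1-\theta_{-1}^*$ is invertible, we get $W_0L_i\subset L_{i+1}$. The second inclusion follows by transposing and exchanging the generators.

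For $i,k\ge0$, it follows that $W_0-\theta_k$ maps $L_i\cap L_k'$ into $L_{i+1}\cap L_{k+1}'$, and $W_1-\theta_i^*$ maps it into $L_{i-1}\cap L_{k-1}'$. So $\sum_{i\ge0}L_i\cap L_{i+1}'$ is a submodule contained in $L_1'\ne V$, and $\sum_{i\ge0}U_i$ is a submodule containing $L_0\ne0$.

If $V$ is irreducible, the first is zero and the second is $V$. This gives the direct sum and the formulas for $L_i,L_i'$. If $U_i=0$, then $L_{i-1}$ is a nonzero submodule, so all later $U_j$ vanish. ∎

Put $a=a_0q^{-d}$ and $b=b_0q^{-d}$, and call such an irreducible module *split of type $(a,b,d)$*. The decomposition makes it an irreducible module of diameter $d$ for the augmented tridiagonal algebra [IT, §1.2]. In the notation there, take $st=1/a$ and $s/t=1/b$, let $k$ act on $U_i$ as $sq^{2i-d}$, and put $z_t=W_0$, $z_t^*=W_1$.

The classification for that algebra [IT, §§1.3–1.4] does not assume that $z_t,z_t^*$ are diagonalizable. It gives two facts about an irreducible split module of type $(a,b,d)$.

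**(IT1)** We have $\dim U_0=1$. The module is determined by the scalars $\sigma_1,\dots,\sigma_d$ by which the operators
$$\prod_{j=1}^i(W_1-\theta_j^*)\prod_{j=0}^{i-1}(W_0-\theta_j)$$
act on $U_0$.

**(IT2)** The module is the pullback of a tensor product of evaluation modules of $U_q(L\mathfrak{sl}_2)$ whose highest weights sum to $d$. The homomorphism from $O_q$ depends only on $(a,b)$.

An evaluation module of highest weight $\ell$ is a subquotient of a product of $\ell$ two-dimensional ones [CP]. So there is an algebraic family $X(\eta)$, $\eta\in(\mathbb C^*)^d$, of $2^d$-dimensional $O_q$-modules such that every irreducible split module of type $(a,b,d)$ is a composition factor of some $X(\eta)$.

*Step 1: every irreducible module occurs in a spin-$\frac12$ chain.* Let $V$ be split of type $(a,b,d)$. Consider the chains $M(v)$ with the same $a,b,d$. By (P2) and (P6), $W_0,W_1$ have the same spectra on $M(v)$ as on $V$.

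For generic $v$, the chain $M(v)$ is irreducible by Corollary 5. Lemma 6, with the same $a_0,b_0$, gives it a diameter $d'$. We have $d'\le d$ by (P6), and $2^d\le2^{d'}$ by (IT2). So $d'=d$, and $M(v)\cong X(\eta)$ for some $\eta$.

Let $\mathcal X$ be the affine quotient of the space of pairs of $2^d\times2^d$ matrices by conjugation. Its points are the semisimple representations of that dimension [Pr]. The chains define a morphism $\psi:(\mathbb C^*)^d\to\mathcal X$.

By (6), $[W_0,W_1]_q$ is block triangular with diagonal blocks
$$[W_0',W_1']_q+[q]^2[\xi/q],\qquad[W_0',W_1']_q-[q]^2[q\xi].$$
So each $[q]^2\langle q\rangle[\xi_i]$ is a difference of two of its eigenvalues. On the preimage of a compact set, all $\xi_i^{\pm1}$ are therefore bounded. Thus $\psi$ is proper, and hence finite.

The image of $\psi$ is closed of dimension $d$. It lies in the closure of the image of the family $X$, which is irreducible of dimension at most $d$. The two sets therefore coincide. So every $X(\eta)$ has the same composition factors as some $M(v)$, and $V$ occurs in a chain of length $d$.

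*Step 2: every composition factor of a chain $M$ is an admissible chain of no greater length.* We use induction on $d$ and (P4).

If $P$ and $\delta$ have a common root, then by (8) we can arrange that $\epsilon_0+\langle\xi_1/b\rangle=0$. As in the proof of Proposition 3, the one-site chain has an invariant line. By (6), $M$ is then an extension of two chains of length $d-1$.

Otherwise, group the $\xi_i$ into strings, allowing inversions, so as to maximize $\sum\ell_j^2$. These strings are in general position: an offending pair could be replaced, after an inversion if necessary, by its union and intersection, which increases the sum. The resulting $V\subset M$ is admissible. By (P5), $M/V$ embeds in a direct sum of chains of length $d-2$. This completes the induction. The grouping also shows that every $P$ coprime to $\delta$ occurs.

*Step 3: isomorphisms.* Let $V$ be admissible. By (2) and [Te, Proposition 13.15], the span $\mathcal H\subset\operatorname{End}V$ of $1,\tilde G_1,\tilde G_2,\dots$ is the span of the coefficients of $D$. Corollary 4 with $c=(0,0,0,1)$ gives
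$$\sum_i\dim(\mathcal H^i/\mathcal H^{i-1})\,t^i=\prod_j(1+t+\dots+t^{\ell_j}).$$
So the module determines $d$ and the nonzero number $\prod_j([q^{\ell_j+1}]/[q])$. By (6), $\operatorname{tr}W_i$ is $\epsilon_i$ times this number. Hence the module determines $\epsilon_0,\epsilon_1$.

Fix $d,\epsilon_0,\epsilon_1$ and normalize $a,b$. Lemma 6 applies with $a_0=aq^d$ and $b_0=bq^d$, and gives $V$ a diameter $d'\le d$. By Steps 1 and 2, $V$ is isomorphic to an admissible chain of length at most $d'$. So $d'=d$.

On every $M(v)$ we have $L_0=\mathbb C\Omega_b$. By Lemma 6, the operators in (IT1) preserve this line. They define functions $\sigma_i(v)$ that specialize to the invariants of every admissible $V\subset M(v)$.

Conjugate site $j$ by $\operatorname{diag}(1,v_j)$. Then $W_1$ and $\Omega_b$ are independent of $v$, and $W_0$ is affine-linear in the $\xi_j^{\pm1}$. By (P4), $\sigma_i$ is therefore a symmetric polynomial of degree at most $i$ in the $\langle\xi_j\rangle$. In terms of their elementary symmetric functions,
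$$\sigma_i=\gamma_ie_i+(\text{a polynomial in }e_1,\dots,e_{i-1}).$$
By (IT1) and the finiteness of $\psi$, the map $v\mapsto(\sigma_i)$ is generically finite. So all $\gamma_i\ne0$, and $P$ and $(\sigma_i)$ determine each other. Now (IT1) completes the proof. ∎

## 8. Proof of Theorem B

Fix the strings. Let $Y$ be the six-dimensional irreducible hypersurface $\mu\nu=c_2c_3$ in the space of parameters $(a,b,c_1,c_2,c_3,\mu,\nu)$. The algebras $\mathcal R'$ form a family
$$\mathcal R_Y=\mathcal O(Y)[\lambda_i]/(E_1,\dots,E_n).$$
The leading forms $\bar E_j$ are constant on $Y$. Hence $\mathcal R_Y$ is free over $\mathcal O(Y)$, with basis any monomial basis of $\operatorname{gr}\mathcal R'$. It acts on $V_Y=V\otimes\mathcal O(Y)$.

*Part 1.* At a generic point of $Y$, Corollary 4 gives $V\cong\mathcal R'$. There, all the equations (4) hold in $\mathcal R'$, by Proposition 1. Also, every linear combination of the $\lambda_i$ has the same characteristic polynomial on $V$ as on $\mathcal R'$. By freeness, both statements hold throughout $Y$. Thus $\mathcal R=\mathcal R'$, and part 1 follows.

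*(i) implies (ii).* Let $Y^\circ\subset Y$ be the open set where $V$ is admissible and $c$ is nonzero and not exceptional.

Suppose all four criteria of Corollary 4 fail at a point of $Y^\circ$. Then $h_0$ has roots $\beta\in S_d(b)$, $\beta'\in S_d(1/b)$, and $h_1$ has roots $\alpha\in S_d(a)$, $\alpha'\in S_d(1/a)$. If $\alpha\ne\alpha'$ and $\beta\ne\beta'$, factoring $h_0,h_1$ shows that $c$ is exceptional. So at least one pair coincides.

- If exactly one pair coincides, one of $a,b$ lies in a finite set. For given $a,b$ there are finitely many $c$ up to scale.
- If both pairs coincide, both $a,b$ lie in finite sets. For given $c_2,c_3$ there are finitely many $c_0,c_1$.

So these points lie in a closed subset of dimension at most two. Away from it, $V_Y$ is an invertible $\mathcal R_Y$-module over $Y^\circ$.

We use Grothendieck's parafactoriality theorem [G, XI, 3.13]: *on the punctured spectrum of a local complete intersection ring of dimension at least four, every invertible sheaf is trivial.*

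Suppose the locus over $Y^\circ$ where $V_Y$ is not invertible is nonempty. Let $\mathfrak p$ be the generic point of one of its components. The local ring $(\mathcal R_Y)_{\mathfrak p}$ is a complete intersection of dimension at least four. So $V_Y$ and $\mathcal R_Y$ are isomorphic on its punctured spectrum.

Both modules are free over the Cohen–Macaulay ring $\mathcal O(Y)$, so both have depth at least two at $\mathfrak p$. Each localization is therefore the module of sections over the punctured spectrum. Hence they are isomorphic at $\mathfrak p$, a contradiction. Every fibre $V$ over $Y^\circ$ is thus invertible over the Artinian ring $\mathcal R$, and so is free of rank one.

*(ii) implies (iii).* Each local factor of a zero-dimensional complete intersection has a one-dimensional socle. Maximal commutativity also follows from (ii), since $\operatorname{End}_{\mathcal R}\mathcal R=\mathcal R$.

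*(iii) implies (i).* Let $c$ be exceptional. Write
$$\beta=bq^{d-1-2i_1},\quad\beta'=b^{-1}q^{d-1-2i_2},\quad1/\alpha'=aq^{d-1-2i_3},\quad1/\alpha=a^{-1}q^{d-1-2i_4}.$$
Then $0\le i_r\le d-1$ and $\sum i_r=2(d-1)$. Having a joint eigenspace of dimension at least two is a closed condition. So we may keep the $i_r$ fixed and take $a,b$ generic.

There are four natural orderings of eigenspaces, two for $W_1$ and two for $W_0$. Let $X_r$ be the sum of the first $i_r+1$ eigenspaces in the ordering corresponding to the $r$th formula above. By (12) and (P2), $X_r$ is a nonzero proper $T$-stable subspace. For $r\ne s$,
$$X_r\cap X_s=0\ \text{ if }i_r+i_s\le d-1,\qquad X_r+X_s=V\ \text{ if }i_r+i_s\ge d-1.$$
This is clear for two orderings of the same operator, and follows from Lemma 6 otherwise.

Relabel so that $i_1\le i_2\le i_3\le i_4$. Then $i_1+i_3\le d-1\le i_2+i_4$.

- If $i_2+i_3\ge d-1$, then $X_2+X_3=V$. A joint eigenvalue on $X_1$ occurs on $X_2$ or $X_3$, and each of these meets $X_1$ trivially.
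- If $i_2+i_3\le d-1$, then $X_2\cap X_3=0$. Both subspaces surject onto $V/X_4\ne0$, so they share a joint eigenvalue.

In either case there are two independent eigenvectors with the same joint eigenvalue. ∎

**The eigenvectors.** Let $c$ be non-exceptional and let $(\lambda_i^0)$ solve (4). Write $E_j=\sum_iE_{ji}\,(\lambda_i-\lambda_i^0)$, for instance by divided differences. Wiebe's lemma [W] says that $\det(E_{ji})$ spans the socle of $\mathcal R$ at this point. Hence, for a generator $\Omega$ of $V$, the eigenspace is spanned by the nonzero vector
$$\det(E_{ji})\big|_{\Lambda=T}\ \Omega.\tag{13}$$
Corollary 4 supplies an explicit product vector $\Omega$ for each of the four alternating families. It does so for every non-exceptional $c$ when $S_d(a)\cap S_d(1/a)=S_d(b)\cap S_d(1/b)=\emptyset$. By [IT, Proposition 1.3], this is exactly the case where $W_0,W_1$ are diagonalizable.

## 9. Proof of Theorem C

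The case $n=0$ is immediate, so assume $n\ge1$.

*Part 1.* For generic centres, $\mathbb C[x]/(F)=\bigoplus_j\mathbb C[x]/(F_j)$ has dimension $d+n$. By (9), the kernel of $\mathcal D_\Lambda$ on this space has dimension at least $n$. So it contains a nonzero $Q$ of degree at most $d$. Comparing coefficients of $x^{d+n}$ gives (5).

For arbitrary centres, every joint eigenvalue is a limit of joint eigenvalues with generic centres. Take a limit of the corresponding $Q$ in projective space.

If $\kappa_0\cdots\kappa_{d-1}\ne0$, then $\mathcal D_\Lambda$ is injective in degrees less than $d$. This gives the degree and uniqueness assertions.

*Part 2.* Put $k=\ell_1+1$ and $\mathsf S=\mathbb C[y]/(N_k)$, where now $N_k=\prod_j(y-y_j)$. The ideal $(\pi_k(x,y))\subset\mathsf S[x]$ contains $F$ and is stable under $\mathcal D_\Lambda$. This holds for generic centres by Section 4, and in general by continuity.

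The vector $Q\bmod\pi_k\in\mathsf S^k$ is therefore killed by a matrix with determinant $\Theta_k$. By hypothesis this vector is nonzero at every $y_j$, so its entries generate the unit ideal. Multiplying by the adjugate gives $\Theta_k=0$ in $\mathsf S$. Thus all $E_j$ vanish, and Theorem B applies.

*Part 3.* Exceptional $c$ have $c_2c_3\ne0$, so no coordinate vector is exceptional. For $A$ and $B$ we may take $\kappa_m=0$ as follows. For $B$ we have $\mu=\nu=0$, so all $\kappa_m$ vanish. For $A$ we use the Baxter operator obtained from that of $B$ by the symmetry (P2), that is, by exchanging $a$ and $b$. The homogeneous form of (5) for $A$ refers to this operator.

For $C$ and $D$ we have $g=0$ and $\kappa_0=1$. For generic centres, the equations say that $\lambda$ has a root in common with each $F_j$. They have exactly the $\dim V$ distinct solutions listed. By continuity, the list gives the eigenvalues with multiplicity for all centres.

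*Part 4.* By [Te, Theorem 13.14 and Proposition 13.15], the generating functions of $\mathcal O_q$ are those of $O_q$ times a central series $\mathcal Z(t)$. This series is determined by
$$\mathcal Z\bigl(\langle q\rangle/\langle t/q\rangle\bigr)\,\mathcal Z\bigl(\langle q\rangle/\langle qt\rangle\bigr)=\mathcal Z^\vee(t).$$
Substitute (2) into the definition of $\mathcal Z^\vee$ [Te, Definitions 8.1 and 8.3] and compare with (1). On $M$, this shows that $(\langle qt\rangle\langle t/q\rangle)^{d+2}\mathcal Z^\vee(t)$ is the $(1,1)$ entry of
$$[q^2t][q^{-2}t]\,K(u)K(1/u),\qquad u^2=1/t.$$
Apply (P3). To pass to $V$, divide by $\phi(\langle qt\rangle)\phi(\langle t/q\rangle)$ and replace the exponent $d+2$ by $n+2$. ∎

## 10. Proof of Theorem D

Here $n=d$, all $\ell_j=w_j=1$, and $\delta(2)=(\epsilon_0+\epsilon_1)^2\ne0$. So the chain is admissible. Since $c_0+c_1=2[q]$, the line spanned by $c$ determines $\mathbf m'$. Hence only finitely many $\mathbf m'$ are exceptional.

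We first extend Corollary 4 for this chain to all $q$ with $q^2\ne1$. Proposition 1 and the vanishing of $\omega$ in degrees less than $d$ extend by continuity in $q$. Lemma 2 still holds, because $\pi_2(y,\langle q\rangle)=(y-2)(y-\langle q^2\rangle)$ has a simple zero at $2$. But (11) can vanish at a root of unity, so we compute $\omega$ on all forms of degree $d$.

Take $q$ and the $w_j$ generic. A functional $\omega'$ on forms of degree $d$ corresponds to the symmetric polynomial $\omega'(\bar\lambda(x_1)\cdots\bar\lambda(x_d))$, which has degree less than $d$ in each variable. The functional kills the ideal $(\bar E_1,\dots,\bar E_d)$ exactly when this polynomial vanishes at $(x_1,x_2)=(\langle qw_j\rangle,\langle w_j/q\rangle)$ for every $j$. By Section 5, such polynomials form a line.

This line contains Tsuchiya's determinant [Ts]
$$\mathcal I=\frac{\prod_{i,j}\pi_2(x_i,y_j)}{\prod_{i<j}(x_i-x_j)(y_i-y_j)}\ \det\Bigl(\frac1{\pi_2(x_i,y_j)}\Bigr)_{i,j}.$$
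To see this, clear denominators row by row. The result is a symmetric polynomial with the required degree bound. At the specified values of $x_1,x_2$, the first two rows are supported in column $j$.

We have $\pi_2(x,y)=x^2-\langle q\rangle xy+y^2+[q]^2$. The coefficient of $x^{-k-2}$ in $1/\pi_2(x,y)$ has degree $k$ in $y$, with leading coefficient $[q^{k+1}]/[q]$. By Cauchy–Binet, the coefficient of $\prod x_i^{d-1}$ in $\mathcal I$ is $\pm\prod_{k=1}^d([q^k]/[q])$. Comparison with (11) gives
$$\omega\Bigl(\prod_i\bar\lambda(x_i)\Bigr)=\pm q^{\binom d2}[q]^d\prod_j\bigl(\epsilon_0+\langle w_j/b\rangle\bigr)\prod_{\beta\in S_d(b)}\frac{h_0(\beta)}\beta\ \cdot\ \mathcal I.$$
This identity extends by continuity to all $w_j$ and all $q^2\ne1$, with $S_d(b)$ read as a multiset.

At $y_1=\dots=y_d=2$, the polynomial $\mathcal I$ is a nonzero rational function of the $x_i$ times $\det(f_k(x_i))$, where
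$$f_k(x)=\partial_y^k\,\pi_2(x,y)^{-1}\big|_{y=2},\qquad0\le k<d.$$
Now $\pi_2(x,2)=(x-\langle q\rangle)^2$ and $\partial_y\pi_2(\langle q\rangle,2)=-[q]^2\ne0$. So $f_k$ has a pole of order exactly $2k+2$. The $f_k$ are therefore linearly independent, and $\mathcal I\ne0$.

This proves Corollary 4 for the homogeneous chain whenever $q^2\ne1$. The proofs of Theorem B(1) and of (i)$\Rightarrow$(ii)$\Rightarrow$(iii) now apply unchanged. So do those of Theorem C(1) and C(2), with $q$ included among the parameters that vary.

It remains to prove diagonalizability. If $|\Delta|>1$, then $q$ is real, and we take $u$ real. If $|\Delta|<1$, then $|q|=1$, and we take $|u|=1$. In both cases the two boundary matrices are Hermitian, and $R(u)$ is Hermitian or skew-Hermitian. The palindromic product $R_{0d}\cdots R_{01}K^{\mathbf m}R_{01}\cdots R_{0d}$ is therefore Hermitian, and so is $\tau(u)$.

These values span the space of coefficients of $\tau$, so the commuting family is simultaneously diagonalizable. Each joint eigenspace is a line, so there are $2^d$ distinct joint eigenvalues. By Theorem B(1), they are exactly the solutions of $E_1=\dots=E_d=0$, which is the stated congruence. ∎
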